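\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cN}{{\cal N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\begin{document}

\title{Spectral Determinants of Quantum Graphs and Random Matrix Theory -- The Exact Limit with Time Reversal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diagonal approximation for the autocorrelation function of spectral determinants disagrees with Random Matrix Theory when time reversal is a symmetry. We determine the limit of this function rigorously for Neumann quantum graphs, on any sequence of $d$-regular expanders with few short cycles and rationally independent bond lengths. The only average is over the wave number. The limit is the function of the Circular Orthogonal Ensemble, with its argument multiplied by $2\sqrt{d-1}/d$. Thus the variances of the secular coefficients follow the Random Matrix parabola, but on a reduced range of indices. The result extends to all vertex matrices which treat the bonds alike. The factor is again explicit, and it vanishes beyond a critical coupling. With a further average over magnetic fluxes or spin rotations we obtain the unitary and symplectic functions, with the same factor.
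\end{abstract}

\maketitle

\section{Introduction}

Random Matrix Theory (RMT) is believed to describe the spectra of quantum systems whose classical motion is chaotic \cite{BGS}. Most tests of this belief involve two levels at a time. The spectral determinant involves all of them, and its autocorrelation function was proposed as a further test in \cite{KKS}. For a unitary matrix of dimension $N$, the Fourier coefficients of this function are the variances $\langle|a_l|^2\rangle$ of the coefficients of the characteristic polynomial. They are known exactly for the circular ensembles \cite{Haake}.

Smilansky \cite{Smilansky} expressed these variances, for a quantized chaotic map, through the classical Ruelle $\zeta$ function. He used the diagonal approximation and treated the traces of powers of the map as independent Gaussian variables. For strong mixing and broken time reversal symmetry (TRS) the outcome is the RMT value. With TRS it is the triangle $1+\min(l,N-l)$, whereas RMT gives the parabola $1+l(N-l)/(N+1)$. The true profile for $l$ of order $N$, which governs the correlations on the scale of the level spacing, was left undetermined.

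Contributions beyond the diagonal approximation were later obtained from correlated pseudo-orbits \cite{Heusler}, and Waltner {\it et al.} \cite{Waltner} identified the terms which reconcile them with RMT for the product of two determinants. These are formal expansions. Nonnenmacher and Zirnbauer \cite{NZ} exhibited a hidden rotation symmetry of the problem, and showed that saddle point approximations to it can fail. For quantum graphs (reviewed in \cite{BG}), Kottos and Smilansky \cite{KS} noted that the autocorrelation function is unusually sensitive to non-universal features. Tanner \cite{Tanner} predicted a constant profile for graphs without TRS, and Harrison and Hudgins \cite{HH} gave an exact pseudo-orbit formula for binary graphs, which also lack TRS.

Limit theorems are available for matrices with independent random entries, including real symmetric ones \cite{Kosters}. The closest to our result is due to Afanasiev \cite{Afanasiev}. He averaged over Erd\H{o}s--R\'enyi graphs with complex Gaussian weights, and found the sine kernel with a modified frequency, which vanishes below a threshold in the mean degree. Recent proofs of RMT level statistics for adjacency matrices of random regular graphs \cite{HHW} concern typical spectra, while a mean product of determinants may be dominated by rare ones. To our knowledge, the limit has not been established for any sequence of individual chaotic systems with TRS.

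Here we establish it for the standard quantum graphs of \cite{KS}. On $d$-regular expanders with few short cycles and Neumann vertex conditions, we prove that
\begin{equation}
C(\eta)\longrightarrow 3\,\frac{\sin y-y\cos y}{y^3},\qquad y=\frac{2\sqrt{d-1}}{d}\,\pi\eta ,
\label{intro}
\end{equation}
where $\eta$ is measured in mean level spacings. The profile of the variances is therefore exactly a parabola. Its width is smaller than in RMT, by a factor which survives the limit of large graphs.

The proof maps the variances onto the loop $O(5)$ model, and shows that the order parameter of this model is uniformly distributed on a sphere. Loop $O(n)$ models go back to \cite{Domany}, and the link between averages over a sphere and the counting of long loops is discussed in \cite{Nahum}. Laws of this type are known for the Ising model on tree-like expanders \cite{MMS} and, recently, for the quantum Heisenberg ferromagnet \cite{spherical}. We do not use these results. We do borrow three techniques: Asano contraction \cite{Asano}, the derivation of locality from the absence of zeros \cite{Barvinok}, and the averaging of the logarithm of a tree recursion \cite{ASW}.

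Section II recalls the RMT predictions. Section III states and proves the theorem, for all three symmetry classes together. Section IV compares it with the earlier theory and lists its limitations.

\section{The predictions of Random Matrix Theory}

Let $S$ be a unitary matrix of dimension $N=2B$, and write $\det(I-zS)=\sum_{l=0}^{2B}a_lz^l$. If the eigenvalues come in Kramers pairs, each pair is counted once. Given an average $\langle\cdot\rangle$, the normalized autocorrelation function at a distance of $\eta$ mean spacings is \cite{Smilansky}
\begin{equation}
C(\eta)=\frac{\sum_l\langle|a_l|^2\rangle\,e^{\ii\pi\eta(l-B)/B}}{\sum_l\langle|a_l|^2\rangle}.
\label{C}
\end{equation}
It is the Fourier transform of the probability distribution which gives the point $t=(l-B)/B$ a weight proportional to $\langle|a_l|^2\rangle$. We call this distribution the {\it profile}.

For the circular orthogonal, unitary and symplectic ensembles ($\beta=1,2,4$) one has \cite{Haake}
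\[
\langle|a_l|^2\rangle=\binom Nl\frac{\Gamma(l+2/\beta)\,\Gamma(N-l+2/\beta)}{\Gamma(2/\beta)\,\Gamma(N+2/\beta)} .
\]
As $N\to\infty$ the profile tends to the density $\rho_\beta(t)\propto(1-t^2)^{2/\beta-1}$ on $[-1,1]$. The limits of (\ref{C}) are, with $y=\pi\eta$,
\begin{equation}
C_1(\eta)=3\,\frac{\sin y-y\cos y}{y^3},\qquad C_2(\eta)=\frac{\sin y}{y},\qquad C_4(\eta)=J_0(y).
\end{equation}
We shall recognize $\rho_\beta$ by its moments. The odd ones vanish, and the moments $M_j$ of order $2j$ satisfy
\begin{equation}
M_{j+1}=\frac{2j+1}{2j+1+g}\,M_j,\qquad g=\frac4\beta .
\label{moments}
\end{equation}

\section{The theory for quantum graphs}

Let $G$ be a simple $d$-regular graph, $d\ge3$, with $V$ vertices and $B=dV/2$ bonds. The bond lengths $L_b$ are linearly independent over the rationals. Each bond consists of two half-bonds, one at each of its ends. The quantum map acts on the $2B$ half-bonds \cite{KS}:
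\begin{equation}
S(k)=T\,\bigoplus_v\sigma,\qquad T=\bigoplus_b e^{\ii kL_b}Q_b,\qquad
Q_b=\begin{pmatrix}0&U_b\\U_b^{\dagger}&0\end{pmatrix},\qquad
\sigma_{ij}=\frac{2}{d+\ii\kappa}-\delta_{ij}.
\end{equation}
The real constant $\kappa$ is zero for Neumann conditions. Up to an overall phase, these $\sigma$ are all the non-diagonal unitary matrices which are invariant under permutations of the bonds.

The average $\langle\cdot\rangle$ is the mean over $k\in[0,\infty)$, which corresponds to the average over $\hbar^{-1}$ in \cite{Smilansky}. Our main case is $\beta=1$, where $U_b=1$, TRS holds, and nothing else is averaged. For $\beta=2$ and $\beta=4$ we also average over independent Haar distributed $U_b$ in $U(1)$ and $SU(2)$, respectively. In the last case $\sigma$ acts trivially on the spin.

We fix $d$ and $\kappa$, and let $V\to\infty$ along a sequence of graphs with two properties:

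\noindent(H1) For each $r$, the number of cycles of length at most $r$ is $o(V)$.

\noindent(H2) The second largest eigenvalue of the adjacency matrix is at most $d-\Delta$, with a fixed $\Delta>0$.

\noindent Both hold for the Ramanujan graphs of \cite{LPS} and for typical regular graphs \cite{Friedman}. Define $u_*\ge0$ and $m_*$ by
\begin{equation}
u_*^2=\frac{\max(d-2-\kappa^2,\,0)}{(d-1)(d-2)},\qquad m_*=\frac{2u_*}{1+u_*^2}.
\end{equation}
For $\kappa=0$ this gives $m_*=2\sqrt{d-1}/d$.

\medskip\noindent{\bf Theorem.} {\em Assume (H1) and (H2), and let $\beta\in\{1,2,4\}$.

(a) The profile converges weakly to the law of $m_*t$, where $t$ has the density $\rho_\beta$. Equivalently,
\begin{equation}
C(\eta)\longrightarrow C_\beta(m_*\eta)
\end{equation}
uniformly on bounded sets. For each $\alpha>0$, the indices with $|l-B|>(m_*+\alpha)B$ carry an exponentially small part of the profile.

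(b) The size of the variances is given by
\begin{equation}
\lim\frac1V\log\sum_l\langle|a_l|^2\rangle=\frac d2\log\frac{2}{1+u_*^2}+\log\frac{d+\kappa^2+d(d-1)u_*^2}{d^2+\kappa^2}>0 .
\label{growth}
\end{equation}

(c) Let ${\cal L}=\sum_bL_b$, and let $f(k)=e^{-\ii k{\cal L}}\sum_la_l(k)$ be the secular function, whose zeros form the $k$-spectrum. If $B\max_bL_b/{\cal L}$ is bounded, then $\langle f(k+\pi\eta/{\cal L})f(k)^*\rangle/\langle|f|^2\rangle$ also tends to $C_\beta(m_*\eta)$.}
\medskip

Throughout the proof we use the abbreviations
\begin{equation}
n=g+1,\qquad x=\frac{2}{d+\kappa^2},\qquad \nu=\frac{1+u_*^2}{4},\qquad p_*=\frac{u_*^2}{1+u_*^2}=\nu m_*^2 .
\end{equation}
Note that $n\ge2$, $0<x\le2/d$, $u_*^2\le1/2$ and $\nu<1$.

\subsection{The variances as a gas of loops}

Put $\theta_b=kL_b$, and let $P$ be the matrix which sums over the half-bonds at each vertex. Then $PP^t=dI$ and $I-S=I+T-2(d+\ii\kappa)^{-1}TP^tP$. On the bond $b$ we have $(I+T)^{-1}(I-T)=\ii(\cos\theta_b-Q_b)/\sin\theta_b$. Extracting the factor $I+T$ and using $\det(I-XY)=\det(I-YX)$, we get the vertex form of the secular function \cite{KS},
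\begin{equation}
\sum_la_l=\Big(\frac{\ii}{d+\ii\kappa}\Big)^V\prod_b\big(1-e^{2\ii\theta_b}\big)\,\det H .
\label{vertexform}
\end{equation}
Here $H_{vv}=\kappa+\sum_{b\ni v}\cot\theta_b$, and the two entries of $H$ which belong to the bond $b$ are $-U_b/\sin\theta_b$ and its adjoint. For $\beta=4$, $\det H$ is the quaternion determinant. Its square is the ordinary determinant, and it has the usual expansion over permutations, with $\frac12{\rm tr}$ applied to the product along each cycle \cite{Dyson}.

In this expansion a fixed point contributes $H_{vv}$, and a transposition contributes $-1/\sin^2\theta_b$. A cycle $\gamma$ of $G$, taken with both orientations, contributes $-\chi_\gamma\prod_{b\in\gamma}(1/\sin\theta_b)$. If $U_\gamma$ is the ordered product of the bond matrices around $\gamma$, then $\chi_\gamma$ equals $2$, $2\,{\rm Re}\,U_\gamma$ or ${\rm tr}\,U_\gamma$ for $\beta=1,2,4$. In each case $\langle\chi_\gamma^2\rangle=g$, and disjoint cycles are independent.

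Now give each bond a sign $m_b=\pm1$ with the complex weight $m_be^{\ii m_b\theta_b}/(2\ii\sin\theta_b)$. The two weights add up to one, and $\ii m_b$ has mean $\cot\theta_b$ and variance $-1/\sin^2\theta_b$. Hence, once the union $\omega$ of the cycles is fixed, the sum over fixed points and transpositions is the mean of $\prod_{v\notin\omega}(\kappa+\ii\sum_{b\ni v}m_b)$. We set $m_b=0$ on the bonds of $\omega$. The product in (\ref{vertexform}) cancels all the sines, and we find
\[
a_l=\sum_{m:\ \sum m_b=l-B}\hat a(m)\,e^{\ii\sum_b(1+m_b)\theta_b},\qquad m\in\{-1,0,1\}^B .
\]
The coefficient $\hat a(m)$ vanishes unless the zeros of $m$ form a union $\omega$ of vertex-disjoint cycles. If there are $\ell(\omega)$ cycles with $|\omega|$ vertices in all, then
\begin{equation}
\langle|\hat a(m)|^2\rangle=\frac{g^{\ell(\omega)}4^{|\omega|}}{(d^2+\kappa^2)^V}\prod_{v\notin\omega}\Big[\kappa^2+\Big(\sum_{b\ni v}m_b\Big)^2\Big].
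\label{ahat}
\end{equation}
Different $m$ have different frequencies in $k$. The profile is therefore the law of $\bar m$ under the weights (\ref{ahat}), where we define
\[
\bar m=\frac1B\sum_bm_b,\qquad s=\frac1B\,\#\{b:m_b=0\}.
\]

We also need open paths. A {\it configuration} $\omega$ is a set of half-bonds which contains either none or two of those at each vertex. Let $|\omega|$ be the number of vertices it occupies, and $\partial\omega$ the set of bonds of which it contains exactly one half. It consists of $\ell(\omega)$ cycles and $|\partial\omega|/2$ paths, all vertex-disjoint. At most $V/r$ of the cycles are longer than $r$, so (H1) gives
\begin{equation}
\max_\omega\ell(\omega)=o(B).
\label{fewloops}
\end{equation}
For a set $A$ of bonds, define
\begin{equation}
W_g^A(m)=2^{-\#\{b:\,m_b\ne0\}}\sum_\omega g^{\ell(\omega)}x^{|\omega|}\prod_{v\notin\omega}\Big(1+x\sum_{\{b,b'\}\ni v}m_bm_{b'}\Big).
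\label{W}
\end{equation}
The inner sum is over pairs of distinct bonds at $v$. The outer sum is over the configurations with $\partial\omega=A$ which meet precisely the bonds where $m_b=0$. Each factor in the product is at least $1-xd/2\ge0$. Equation (\ref{ahat}) now reads
\begin{equation}
\langle|\hat a(m)|^2\rangle=2^B\Big(\frac{d+\kappa^2}{d^2+\kappa^2}\Big)^VW_g^\emptyset(m).
\label{norm}
\end{equation}

Let $A'$ be disjoint from $A$. For fixed $\omega$, the expansion of the product in (\ref{W}) selects a second configuration $\omega'$ on the unoccupied vertices. After multiplication by $\prod_{b\in A'}m_b$, the sum over the signs retains the terms with $\partial\omega'=A'$:
\begin{equation}
\sum_mW_g^A(m)\prod_{b\in A'}m_b=\sum_{\substack{\omega,\omega'\ {\rm vertex\ disjoint}\\ \partial\omega=A,\ \partial\omega'=A'}}g^{\ell(\omega)}x^{|\omega|+|\omega'|}.
\label{twocolour}
\end{equation}
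Each cycle of $\omega\cup\omega'$ belongs to $\omega$ with weight $g$, or to $\omega'$ with weight $1$. This leads to the loop $O(n)$ model,
\[
w(\omega)=n^{\ell(\omega)}x^{|\omega|},\qquad Z=Z(x,n)=\sum_{\partial\omega=\emptyset}w(\omega)=\sum_mW_g^\emptyset(m).
\]
Since $|m_b|\le1$, (\ref{twocolour}) with no paths in $\omega$ also shows that, for every $A$ and every $x\le2/d$,
\begin{equation}
\sum_{\partial\omega=A}w(\omega)\le Z(x,n).
\label{sources}
\end{equation}

\subsection{Absence of zeros}

By (\ref{fewloops}), a change of $g$ alters all weights by a factor $e^{o(B)}$ at most. Exponential estimates can therefore be made at $g=1$, where the model is local.

Let $\be_0,\be_1,\be_2$ be the standard basis of $\mathbb C^3$. At each vertex we place the multilinear form $F$, with one leg for each half-bond, which is defined by
\[
F\big((1,\bu_1),\dots,(1,\bu_d)\big)=1+x\sum_{i<j}\bu_i\cdot\bu_j,\qquad \bu_i=(u_i^{(1)},u_i^{(2)}).
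\]
Put $Y=\be_0\be_1^t+\be_1\be_0^t$ and $R=e^{\epsilon Y}$, with $\epsilon\ge0$. Given symmetric $3\times3$ matrices $K=(K_b)$, let $\cN_\epsilon(K)$ be the number obtained by contracting the two legs of every bond $b$ with $RK_bR$.

Let $\Pi_{\pm1}$ and $\Pi_0$ project on the orthonormal vectors $(\be_0\pm\be_2)/\sqrt2$ and $\be_1$. The entries of $F$, $Y$ and $R$ are non-negative both in this basis and in the standard one. For $\epsilon=0$, the choice $K_b=Y$ on $A$ and $K_b=\Pi_{m_b}$ elsewhere gives $W_1^A(m)$, provided $m$ vanishes on $A$. In particular $\cN_0(I)=Z(x,2)$.

The exchange of $\be_1$ and $\be_2$ preserves $F$ and turns $R^2$ into $\sum_me^{2\epsilon m}\Pi_m$. Therefore
\begin{equation}
\cN_\epsilon(I)\le e^{2\epsilon B}Z(x,2)\le e^{2\epsilon B}Z .
\label{cost}
\end{equation}
We introduce the probability measure $\Prob_\epsilon(m)=\cN_\epsilon\big((\Pi_{m_b})_b\big)/\cN_\epsilon(I)$. In the new basis, $\Pi_m\le R\Pi_mR$ and $\epsilon Y\le\sum_mR\Pi_mR$ entry by entry. With (\ref{fewloops}) and (\ref{cost}) this gives, for $\epsilon>0$,
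\begin{equation}
W_g^A(m)\le\epsilon^{-|A|}\,e^{2\epsilon B+o(B)}\,Z\;\Prob_\epsilon\{m':m'=m\ {\rm outside}\ A\}.
\label{transfer}
\end{equation}

We call $K_b$ {\it admissible} if it has one of the forms
\begin{equation}
\sum_{m=-1}^1e^{tm-t'm^2}\,\Pi_m\quad(t\ {\rm real},\ t'\ge0),\qquad\qquad{\rm diag}(1,\lambda,\lambda)\quad(0<\lambda\le1).
\label{admissible}
\end{equation}
We call a tensor {\it stable} if it does not vanish when its legs are evaluated on vectors $(1+\zeta_j^2,\,1-\zeta_j^2,\,2\zeta_j)$ with all $|\zeta_j|<1$. Tensor products of stable tensors are stable. Finally, let
\[
R(z)=\tfrac12(\be_0+\be_1)(\be_0+\be_1)^t+z\,\be_2\be_2^t+\tfrac12z^2(\be_0-\be_1)(\be_0-\be_1)^t .
\]
Then $R(e^{-\epsilon})=e^{-\epsilon}R$, and $R(0)$ has rank one.

\medskip\noindent{\bf Lemma 1.} {\em The form $F$, the admissible matrices, and the real vectors $(X_0,X_1,X_2)$ with $X_0>|X_2|$ and $X_1\ge0$ are stable. Contracting two legs of a stable tensor with $R(z)$, $|z|<1$, gives a stable tensor.}
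\medskip

{\it Proof.} For $|\zeta|<1$ the numbers $a=(1-\zeta)/(1+\zeta)$ and $q=(1+\ii\zeta)/(1-\ii\zeta)$, and their inverses, have positive real parts. A product of two numbers with positive real parts is never in $(-\infty,0]$. Up to non-zero factors, the four tensors take the values
\[
\kappa^2+\Big(\sum_jq_j\Big)\Big(\sum_jq_j^{-1}\Big),\qquad e^{t-t'}+2aa'+e^{-t-t'}(aa')^2,
\]
\[
\lambda+2(q/q')+\lambda(q/q')^2,\qquad (X_0+X_2)a^{-1}+2X_1+(X_0-X_2)a .
\]
The first is non-zero by the remark just made. The second and third are quadratic polynomials in $aa'$ and $q/q'$ whose roots are real and negative. The fourth has a positive real part.

For the contraction, fix the other variables and write the value of the tensor as $\sum_{j,j'\le2}c_{jj'}\zeta^j\zeta'^{j'}$. The contracted tensor has the value $\frac12(c_{00}+\frac12zc_{11}+z^2c_{22})$. Replace $\zeta$ by $(\zeta_1+\zeta_2)/2$ and $\zeta^2$ by $\zeta_1\zeta_2$, and likewise for $\zeta'$. By the Grace--Walsh--Szeg\H{o} theorem \cite{RS}, each value which a symmetric multi-affine polynomial takes with its arguments in a disk is also taken with equal arguments in that disk. So the new polynomial has no zeros in the open polydisk.

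If $c+c'\zeta_1+c''\zeta_1'+c'''\zeta_1\zeta_1'$ has no zeros there, then setting $\zeta_1=\zeta_1'$ shows that $c\ne0$ and $|c'''|\le|c|$. Hence $c+c'''z\ne0$. This is Asano's contraction \cite{Asano}. Applied to $(\zeta_1,\zeta_1')$ and then to $(\zeta_2,\zeta_2')$, it gives $c_{00}+\frac12zc_{11}+z^2c_{22}\neq0$. $\square$

\subsection{The ordered state}

For a matrix $X$, let $\Gamma_b(X)$ be the value of $\cN_\epsilon$ with $K_b$ replaced by $X$, divided by $\cN_\epsilon(K)$. This linear functional describes the state of the bond $b$. The central step is that, after any weak admissible perturbation, nearly all bonds are in the same state, and this state belongs to a one-parameter family.

From now on $\varrho$ stands for any quantity whose modulus is bounded by a function of $\delta$ that tends to zero with $\delta$. This function is independent of $\epsilon$, $K$ and $V$.

\medskip\noindent{\bf Lemma 2.} {\em Let $\delta$ be small, $0<\epsilon\le\delta$, and $V\ge V_0(\delta,\epsilon)$. For every family of admissible matrices with $\|K_b-I\|\le\delta$ there is a $\bu\in\mathbb R^2$ with $|\bu|=u_*$ such that}
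\begin{equation}
\frac1B\sum_b\|\Gamma_b-\Gamma^{\bu}\|\le\varrho,\qquad\Gamma^{\bu}(X)=\frac{(1,\bu)^tX(1,\bu)}{1+u_*^2}.
\end{equation}

{\it Proof.} We solve the recursion which would be exact on a tree, show that its solution is almost constant, and then compare it with the graph.

{\it Step 1.} For a half-bond $i$ of $b$, let $\bar\imath$ be the other half of $b$. Let $j,j'$ run over the $d-1$ other half-bonds at the vertex of $i$. Consider the equations
\begin{equation}
\bw_i=\frac{x\sum_j\bu_j}{1+x\sum_{j<j'}\bu_j\cdot\bu_{j'}},\qquad(1,\bu_{\bar\imath})\propto RK_bR\,(1,\bw_i).
\label{BP}
\end{equation}
For $\rho<1$, let $\phi(\rho)$ be the maximum of $|\bw_i|$ over real $\bu_j$ with $|\bu_j|\le\rho$. With $y=|\sum_j\bu_j|\le(d-1)\rho$ we have
\[
|\bw_i|\le\frac{2y}{d+\kappa^2-(d-1)\rho^2+y^2}.
\]
The denominator exceeds $1$, and $\phi$ is continuous.

We claim that $\phi(\rho)<\rho$ for $u_*<\rho<1$. It suffices that $\rho[d+\kappa^2-(d-1)\rho^2+y^2]-2y$ be positive. If $(d-1)\rho^2\le1$, this expression is smallest at $y=(d-1)\rho$, where it equals $\rho[\kappa^2-(d-2)+(d-1)(d-2)\rho^2]>0$. Otherwise it is smallest at $y=1/\rho$, where it is at least $\rho^{-1}[(d-1)\rho^2-1](1-\rho^2)>0$.

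Suppose that all $\bu_j$ lie in the half disk ${\cal D}=\{|\bu|\le0.9,\ u^{(1)}\ge0\}$. Then $|\bw_i|\le\phi(0.9)<0.9$ and $w_i^{(1)}\ge0$. In (\ref{BP}), each factor $R$ strictly increases the $\be_1$ component, and $K_b$ multiplies it by $1$ or $\lambda$. Hence
\begin{equation}
\bu_{\bar\imath}=\bw_i+O(\delta),\qquad u^{(1)}_{\bar\imath}>\big(1-O(\delta)\big)\,w_i^{(1)} .
\label{step}
\end{equation}
For small $\delta$, (\ref{BP}) thus defines a continuous map of ${\cal D}^{2B}$ into itself. By Brouwer's theorem it has a fixed point, at which all $u_i^{(1)}$ are positive. Its radius $\rho=\max_i|\bu_i|$ satisfies $\rho\le\phi(\rho)+O(\delta)$, and so
\begin{equation}
|\bu_i|\le u_*+\varrho\quad\hbox{for all }i .
\label{apriori}
\end{equation}

{\it Step 2.} We show that there is a vector $\bu$ of length $u_*$ with $\sum_i|\bu_i-\bu|^2\le\varrho B$. For $u_*=0$ this is (\ref{apriori}). For $u_*>0$, the definition of $u_*$ lets us write
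\begin{equation}
\bw_i=\frac{\sum_j\bu_j}{d-1-E_i},\qquad E_i=\sum_{j<j'}\big(u_*^2-\bu_j\cdot\bu_{j'}\big),
\label{E}
\end{equation}
where $d-1-E_i\ge1/2$. Take the logarithm of the first component. By (\ref{step}), the inequality of the arithmetic and geometric means, and $-\log(1-y)\ge y$,
\[
\log u^{(1)}_{\bar\imath}\ge\frac1{d-1}\sum_j\log u_j^{(1)}+\frac{E_i}{d-1}-O(\delta).
\]
When we sum over $i$ the logarithms cancel, and $\sum_iE_i\le O(\delta)B$ remains. Now
\[
2(u_*^2-\bu_j\cdot\bu_{j'})=|\bu_j-\bu_{j'}|^2+(u_*^2-|\bu_j|^2)+(u_*^2-|\bu_{j'}|^2),
\]
and by (\ref{apriori}) each term on the right is at least $-\varrho$. The mean modulus of each term, and of $E_i$, is therefore at most $\varrho$.

Since $d\ge3$, every pair of half-bonds at a vertex occurs in some $E_i$. So the $\bu_j$ at a vertex $v$ are close, in mean square over the graph, to their average ${\bf U}_v$, and their lengths are close to $u_*$. By (\ref{E}) and (\ref{step}), the vectors $\bu_{\bar\imath}$ which $v$ sends to its neighbors are close to ${\bf U}_v$ as well. Thus $\sum_{v\sim v'}|{\bf U}_v-{\bf U}_{v'}|^2\le\varrho B$. By (H2), $\sum_v|{\bf U}_v-\bar{\bf U}|^2\le\varrho B/\Delta$, where $\bar{\bf U}$ is the mean of the ${\bf U}_v$. We take for $\bu$ the point of the circle $|\bu|=u_*$ nearest to $\bar{\bf U}$.

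{\it Step 3.} Regard the tensors $F$ and $K_b$ as the nodes of a network, with a junction on every half-bond. Place $R(z_i)$ at the junction $i$. By Lemma 1, $\Gamma_b$ is then analytic in the open polydisk, and it takes its original value when all $z_i=e^{-\epsilon}$.

Moreover $\|\Gamma_b\|\le C_\epsilon$ for $|z_i|\le e^{-\epsilon/2}$, with a constant that does not depend on the network. Indeed, all nodes other than $K_b$ contract to a stable tensor with two legs, which we may normalize. By Hurwitz's theorem such tensors form a compact set. Their contraction with $K_b$ through the last two junctions is continuous and never zero. It is therefore bounded away from zero, uniformly in $K_b$ and in the $z_i$.

Suppose that the vertices within distance $r$ of $b$ induce a tree. Form a second network from this tree. Each of its half-bonds $j$ which belongs to a bond $b'$ outside the tree is attached, through its junction, to the fixed vector $K_{b'}R(1,\bw_{\bar\jmath})$. These vectors are stable by Lemma 1, so the functional $\tilde\Gamma_b$ of the second network obeys the same bound. At $z_i=e^{-\epsilon}$ we can contract it from the leaves inward by (\ref{BP}), and obtain
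\begin{equation}
\tilde\Gamma_b(X)=\frac{(1,\bw_i)^tRXR\,(1,\bw_{\bar\imath})}{(1,\bw_i)^tRK_bR\,(1,\bw_{\bar\imath})},\qquad b=\{i,\bar\imath\}.
\label{tree}
\end{equation}

The Taylor series of $\Gamma_b$ and $\tilde\Gamma_b$ agree in degrees below $r$. To compute the coefficient of a monomial, set to zero all $z_i$ which do not occur in it. Since $R(0)$ has rank one, this cuts those junctions, and the pieces not connected to $b$ cancel in the ratio. The coefficient thus vanishes unless all the junctions of the monomial lie in the piece which contains $b$. If there are fewer than $r$ of them, that piece is the same in both networks.

Now put all $z_i=z$. The Schwarz lemma in the disk $|z|\le e^{-\epsilon/2}$ gives $\|\Gamma_b-\tilde\Gamma_b\|\le2C_\epsilon e^{-\epsilon r/2}$ at $z=e^{-\epsilon}$. Choose $r$ so that this is below $\delta$. By (H1) only $o(B)$ bonds fail the tree condition, and for them $\|\Gamma_b\|\le C_\epsilon$. Step 2, (\ref{step}) and (\ref{tree}) complete the proof. $\square$

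\subsection{Two laws of large numbers}

The mean $\bar m$ does not concentrate when $u_*>0$. However, the combination $s+\nu\bar m^2$ does, and so does the density of the loop gas.

\medskip\noindent{\bf Lemma 3.} {\em For each $\alpha>0$ and $j\ge0$ there is a $c>0$ such that, for large $V$ and all sets $A$ of $2j$ bonds,}
\begin{equation}
\sum_{m:\ |s+\nu\bar m^2-p_*|>\alpha}W_g^A(m)\le e^{-cB}Z,\qquad
\sum_{\substack{\partial\omega=A\\ ||\omega|/B-p_*|>\alpha}}w(\omega)\le e^{-cB}Z .
\label{LLN}
\end{equation}

{\it Proof.} Let ${\cal E}$ be the event that $\bar m=\mu$ and $s=s_0$, where $|s_0+\nu\mu^2-p_*|>\alpha/2$. There are $O(B^2)$ such events. By (\ref{transfer}), the first bound follows if $\Prob_\epsilon({\cal E})\le e^{-c'B}$ for all small $\epsilon$ and $V\ge V_0(\epsilon)$, with $c'>0$ independent of $\epsilon$, $\mu$ and $s_0$.

Take $K_b$ of the first form in (\ref{admissible}), with parameters $t_b$ and $t'$. Then $\cN_\epsilon(K)/\cN_\epsilon(I)=\E_\epsilon\exp\sum_b(t_bm_b-t'm_b^2)$. Write $\E^K$ for the expectation in the measure tilted by this exponential. In that measure $m_b=m$ has the probability $e^{t_bm-t'm^2}\Gamma_b(\Pi_m)$. The distribution $\Gamma^{\bu}(\Pi_m)$ has the mean $\mu'=2u^{(2)}/(1+u_*^2)$, and it gives the value $0$ the weight $(u^{(1)})^2/(1+u_*^2)=p_*-\nu\mu'^2$. Lemma 2 therefore provides a number $\mu'=\mu'(K)\in[-1,1]$ with
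\begin{equation}
\frac1B\sum_b\Big(|\E^Km_b-\mu'|+|\E^Km_b^2-(1-p_*+\nu\mu'^2)|\Big)\le\varrho .
\label{star}
\end{equation}
Below, $\delta$ is a constant multiple of a small parameter $\tau$, and $\epsilon\le\delta$ is arbitrary.

Suppose first that $s_0+\nu\mu^2>p_*+\alpha/2$. Take $t_b=2\nu\mu t'$ and increase $t'$ from $0$ to $\tau$. By (\ref{star}),
\[
\frac1B\frac{\rm d}{{\rm d}t'}\log\cN_\epsilon=2\nu\mu\mu'-1+p_*-\nu\mu'^2+\varrho\le\nu\mu^2-1+p_*+\varrho .
\]
On ${\cal E}$ the exponent of the final tilt is $\tau B(2\nu\mu^2-1+s_0)$. Markov's inequality gives $\Prob_\epsilon({\cal E})\le e^{-\tau B(\alpha/2-\varrho)}$.

Suppose next that $s_0+\nu\mu^2<p_*-\alpha/2$. Here we use a random field. For signs $\xi_b=\pm1$ and $0\le r\le1$, put
\[
t_b=r\tau\xi_b+r^2\tau^2h,\qquad h=(1-\nu)\mu,\qquad t'=0,\qquad\Phi_r(\xi)=\log\E_\epsilon\, e^{\sum_bt_b(m_b-\mu)} .
\]
Fix $m^0\in{\cal E}$ and let $y_b=m_b^0-\mu$, so that $\sum_by_b=0$. Let $\E_y$ be the average over independent signs with the probabilities $e^{\tau\xi_by_b}/(2\cosh\tau y_b)$. Then $\E_y\xi_b=\tau y_b+O(\tau^3)$.

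As a function of $t_b$, the quantity $\psi_b=\E^Km_b-\mu$ has the derivative ${\rm Var}^Km_b$ and a bounded second derivative. Averaging over $\xi_b$ first, we find
\[
\E_y[\xi_b\psi_b]=\tau\,\E_y\big[y_b\psi_b+r\,{\rm Var}^Km_b\big]+O(\tau^2).
\]
We insert this in ${\rm d}\Phi_r/{\rm d}r=\sum_b(\tau\xi_b+2r\tau^2h)\psi_b$ and apply (\ref{star}) for each $\xi$. Because $\sum_by_b=0$, the result is
\[
\frac{\rm d}{{\rm d}r}\E_y\Phi_r=\tau^2B\Big(r\,\E_y\big[2h(\mu'-\mu)+1-p_*-(1-\nu)\mu'^2\big]+\varrho\Big).
\]
With our choice of $h$ the square bracket is largest at $\mu'=\mu$. Thus
\[
\E_y\Phi_1\le\tfrac12\tau^2B\big[1-p_*-(1-\nu)\mu^2+\varrho\big].
\]
On the other hand,
\[
\sum_b\log\cosh\tau y_b=\tfrac12\tau^2B\big[1-s_0-\mu^2+\varrho\big].
\]
For every $\xi$ we have $\E_\epsilon\exp[\sum_bt_b(m_b-\mu)-\Phi_1]=1$ at $r=1$. Average this identity over uniformly distributed signs, keep only the terms $m=m^0\in{\cal E}$, and use Jensen's inequality:
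\[
1\ge\sum_{m^0\in{\cal E}}\Prob_\epsilon(m^0)\Big(\prod_b\cosh\tau y_b\Big)\E_ye^{-\Phi_1}\ge\Prob_\epsilon({\cal E})\exp\big[\tfrac12\tau^2B(\alpha/2-\varrho)\big].
\]
In both cases a small $\tau$, chosen independently of $\epsilon$, gives the required rate $c'$. This proves the first bound in (\ref{LLN}).

We turn to the second bound. As in (\ref{twocolour}), a configuration $\omega$ with $\partial\omega=A$ contributes at least $x^{|\omega|}$ to $\sum_mW_g^A(m)$, and only through terms with $s\ge|\omega|/B$. The configurations with $|\omega|/B>p_*+\alpha$ are therefore covered by the first bound and (\ref{fewloops}).

For the others, take $K_b={\rm diag}(1,\lambda,\lambda)$ with $e^{-\tau}\le\lambda\le1$. Lemma 2 gives $\lambda\,\partial_\lambda\log\cN_\epsilon=B(p_*+\varrho)$. Also $Z(\lambda x,2)=\cN_0(K)\le\cN_\epsilon(K)$, since all entries are non-negative. Using (\ref{sources}) at $e^{-\tau}x$, and then (\ref{fewloops}) and (\ref{cost}), we get
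\[
\sum_{\partial\omega=A,\ |\omega|<(p_*-\alpha)B}w(\omega)\le e^{\tau(p_*-\alpha)B}Z(e^{-\tau}x,n)\le e^{-\tau B(\alpha-\varrho)+2\epsilon B+o(B)}Z .
\]
It remains to choose $\tau$ small, and then $\epsilon$ smaller. $\square$

\subsection{The autocorrelation function}

We now return to the true value of $g$, which enters through exact counting. Define
\[
N_j=\frac{(2j)!}{B^{2j}Z}\sum_{|\partial\omega|=2j}w(\omega),\qquad
[\,X\,]_j=\frac{(2j)!}{B^{2j}Z}\sum_{|A|=2j}\sum_mW_g^A(m)X(m).
\]
Let $\Lambda_j$ be the same sum as $N_j$, with each term multiplied by $1/B$ times the number of vertices on the cycles of $\omega$. By (\ref{twocolour}) and (\ref{sources}), $[1]_j=N_j\le1$. The profile is the law of $\bar m$ under $[\,\cdot\,]_0$.

In a power of $\bar m$, the terms with a repeated bond contribute $O(1/B)$. We evaluate the other terms by (\ref{twocolour}), which holds separately for each $\omega$. Recall that $s=|\omega|/B+O(1/B)$, and that each cycle lies in $\omega$ with the relative weight $g/n$. For $A=\emptyset$ all the paths lie in $\omega'$, so that
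\begin{equation}
[\bar m^{2j}]_0=N_j+o(1),\qquad[s\,\bar m^{2j}]_0=\frac gn\Lambda_j+o(1).
\label{long}
\end{equation}
For $|A|=2j$ we find
\begin{equation}
[s]_j=p_*N_j-\frac1n\Lambda_j+o(1),\qquad[\bar m^2]_j=\frac{N_{j+1}}{2j+1}+o(1).
\label{trans}
\end{equation}
In the first formula, $\omega$ is the whole of $\omega\cup\omega'$ except for the cycles given to $\omega'$. The total density has been replaced by $p_*$, by the second bound in (\ref{LLN}). In the second formula, $\omega\cup\omega'$ has $j+1$ paths, and any one of them may be given to $\omega'$, with either order of its ends. This produces the factor $2(j+1)(2j)!=(2j+2)!/(2j+1)$.

By the first bound in (\ref{LLN}), we may replace $s+\nu\bar m^2$ by $p_*$ inside any of these averages. Equations (\ref{long}) and (\ref{trans}) then give
\[
\frac gn\Lambda_j+\nu N_{j+1}=p_*N_j+o(1),\qquad\frac1n\Lambda_j=\frac{\nu N_{j+1}}{2j+1}+o(1).
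\]
Eliminating $\Lambda_j$ and using $p_*=\nu m_*^2$, we arrive at
\begin{equation}
N_{j+1}=m_*^2\,\frac{2j+1}{2j+1+g}\,N_j+o(1),\qquad N_0=1 .
\end{equation}
This is the RMT recursion (\ref{moments}), with the extra factor $m_*^2$. The odd moments of $\bar m$ vanish by the symmetry $m\to-m$. Since $|\bar m|\le1$, the convergence of the moments proves the limits in (a). The exponential estimate in (a) follows from (\ref{LLN}) and $s\ge0$.

For (b), Lemma 3 shows that $V^{-1}x\,\partial_x\log Z\to dp_*/2$ for each $x\in(0,2/d]$, and the left side lies in $[0,1]$. Consider
\[
\Psi(x,u)=\log\Big[1+x\binom d2u^2\Big]-\frac d2\log(1+u^2).
\]
Its derivative with respect to $u^2$ has the sign of $x(d-1)-1-x\binom{d-1}2u^2$, so it has a unique maximum over $u\ge0$, at $u_*$. It follows that $x\,{\rm d}\Psi(x,u_*)/{\rm d}x=dp_*/2$. For small $x$ we have $\Psi(x,u_*)=0$, while $0\le V^{-1}\log Z\le nx\binom d2$. Integration in $x$ gives $V^{-1}\log Z\to\Psi(x,u_*)$, and (\ref{norm}) turns this into (\ref{growth}). The right side of (\ref{growth}) would vanish if $u_*$ were replaced by $1$. Since the maximum is at $u_*<1$, it is positive.

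For (c), the normalized correlation function of $f$ equals $[\exp(\ii\pi\eta\sum_bL_bm_b/{\cal L})]_0$. The numbers $y_b=BL_b/{\cal L}-1$ are bounded and add up to zero. With $t_b=\pm ry_b$, $0\le r\le\tau$, and $t'=0$, (\ref{star}) gives $|\partial_r\log\cN_\epsilon|\le\varrho B$. Hence $\E_\epsilon\exp(\pm\tau\sum_by_bm_b)\le e^{\varrho\tau B}$. By Markov's inequality and (\ref{transfer}), $B^{-1}\sum_by_bm_b$ tends to zero in probability under $[\,\cdot\,]_0$. We may therefore replace $\sum_bL_bm_b/{\cal L}$ by $\bar m$, and (c) follows from (a). This completes the proof of the Theorem.

\section{Conclusions}

We have determined the limiting autocorrelation function of the spectral determinant for regular quantum graphs on tree-like expanders. Neither the diagonal approximation nor a Gaussian hypothesis on the traces was used. We compare the cases in turn with \cite{Smilansky} and with RMT.

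For graphs {\em with} TRS and $\kappa^2<d-2$, the profile is the parabola $m_*^2-t^2$ on $|t|\le m_*$. This holds for individual graphs, on the scale of the Heisenberg time. The triangle of \cite{Smilansky} has a non-negative Fourier transform, whereas (\ref{intro}) changes sign, so no change of scale turns one into the other.

For graphs {\em without} TRS, and for graphs with spin rotations, the shape is again that of the corresponding circular ensemble. The symmetry class enters only through the weight $g=4/\beta$ of a cycle which is traversed once. There are too few cycles to affect the scale $m_*$ or the growth rate (\ref{growth}), but their weight fixes the shape.

For {\em strongly reflecting} vertices, $\kappa^2\ge d-2$, we have $m_*=0$ and $C(\eta)\to1$. On the scale of the level spacing this is the behavior of the Poissonian ensemble.

In no case is the scale that of RMT, since $m_*<1$. This does not contradict the expectation of full agreement when the traces of the powers of the classical evolution operator are close to $1$ \cite{Smilansky}. Our vertices scatter backwards, so every bond carries an orbit of period two, and the corresponding trace grows like $B$. Nor does the Theorem say anything against RMT level statistics. The mean square of the determinant is exponentially large, while the mean of the logarithm of its modulus is zero by Jensen's formula, so the weighted average need not reflect a typical spectrum.

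Two features of the statement cannot be improved in general. Weak convergence cannot be replaced by convergence at each $l$, because the odd coefficients of a bipartite graph vanish. Condition (H2) cannot be dropped, because the disjoint union of two expanders of equal size gives $C_\beta(m_*\eta/2)^2$. Finally, the proof relies on the positive loop expansion (\ref{W}). It does not cover general symmetric vertex matrices, in particular those without backscattering, and it does not cover quantized smooth maps.

\end{document}
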